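\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\he}{\hat{e}}
\newcommand{\hf}{\hat{f}}

\begin{document}

\title[Ising vectors and McKay's observation]
{Ising vectors, Miyamoto involutions, and McKay's $E_8$ observation:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
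\subjclass[2020]{17B69, 17B68, 20D08}

\begin{abstract}
Lam, Yamada and Yamauchi attached to each node of the extended $E_8$
diagram two conformal vectors of central charge $1/2$ in a coset
subalgebra of the lattice vertex operator algebra $V_{\sqrt2E_8}$.
They showed that the inner product of these vectors, and the order of
the product of their Miyamoto involutions on the Leech lattice vertex
operator algebra, agree with McKay's observation on the Monster. We
give a short proof which treats the nine nodes together. The inner
products come from one closed formula, and the product of the
involutions is determined from one vector of weight one. No Virasoro
frames, code vertex operator algebras, or modules over lattice vertex
operator algebras are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Monster simple group is the automorphism group of the Moonshine
vertex operator algebra (VOA) $V^\natural$ of \cite{flm}. By the work
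of Conway \cite{c} and Miyamoto \cite{m}, its $2A$-involutions
correspond to the conformal vectors of central charge $1/2$ in
$V^\natural$. A product of two $2A$-involutions lies in one of nine
conjugacy classes, and the class determines the inner product of the
two conformal vectors. McKay \cite{mck} matched these classes with the
nodes of the extended $E_8$ diagram
\begin{equation}\label{diagram}
\begin{array}{ccccccccccccccc}
&&&&&&&&&&\al_8&&&&\\
&&&&&&&&&&|&&&&\\
\al_0&-&\al_1&-&\al_2&-&\al_3&-&\al_4&-&\al_5&-&\al_6&-&\al_7
\end{array}
\end{equation}
in such a way that the orders of the elements are the coefficients
$n_i$ in the relation $\sum_i n_i\al_i=0$. The data are as follows.
\begin{equation}\label{mckay}
\begin{array}{c|ccccccccc}
i&0&1&2&3&4&5&6&7&8\\ \hline
\text{class}&1A&2A&3A&4A&5A&6A&4B&2B&3C\\
n_i&1&2&3&4&5&6&4&2&3\\
2^{10}\times\text{inner product}&256&32&13&8&6&5&4&0&4
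\end{array}
\end{equation}

Lam, Yamada and Yamauchi \cite{lyy} recovered these numbers from the
diagram. For each $i$ they defined a coset subalgebra $U$ of
$V_{\sqrt2E_8}$, an automorphism $\sigma$, and two vectors $\he$ and
$\hf=\sigma\he$. Their main result consists of three assertions.
\begin{enumerate}
\item The vectors $\he$ and $\hf$ are conformal of central charge
$1/2$ and lie in $U$, and $\sigma$ has order $n_i$ on $U$.
\item The inner product $\la\he,\hf\ra$ is the one listed in
\eqref{mckay}.
\item The Miyamoto involutions satisfy
$\tau_{\he}\tau_{\hf}=\sigma^{-2}$, both on $V_{\sqrt2E_8}$ and on the
Leech lattice VOA $V_\Lambda$. This product has order
$n_i/\gcd(n_i,2)$ on the former and $n_i$ on the latter.
\end{enumerate}
Assertions (2) and (3) are Theorems 3.7, 4.2 and 4.7 in the arXiv
version of \cite{lyy}. In this article we prove all three assertions.
The further statements announced in \cite{lyy} on the structure of $U$
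and of its Griess algebra rest on the sequel \cite{lyy2}, and we do
not treat them.

The proof in \cite{lyy} obtains (1) from a Hamming code calculation
and a count of minimal vectors made type by type. It obtains (2) from
the numbers of roots in the cosets of nine sublattices of $E_8$. For
(3), it constructs a Virasoro frame containing $\he$ and uses the
theory of code VOAs to identify $\tau_{\he}$ with the lift $\theta$ of
$-1$. It then passes to $V_\Lambda$ through the modules attached to
the cosets of $\sqrt2E_8$ in its dual lattice. Lam and Shimakura
\cite[Section 4]{ls} later described the isometry of $\Lambda$ induced
by $\tau_{\he}$, taking the equality $\tau_{\he}=\theta$ from
\cite{lyy} as their starting point. See also Griess and Lam \cite{gl}.

Our main simplification is that $\tau_{\he}$ need not be identified at
all. The automorphism $\sigma$ is the exponential of the zero mode of
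a vector of weight one, and $\he_1$ has eigenvalue $1/16$ on that
vector. Hence $\tau_{\he}$ inverts $\sigma$, in every lattice VOA
containing $V_{\sqrt2E_8}$ at once. The eigenvalue is computed in the
proof of \cite[Lemma 4.1]{lyy}; our point is that it suffices. For (1)
we use a single identity, which is a root by root form of the
calculation of Dong, Li, Mason and Norton \cite{dlmn}, to whom the
vector $\he$ is due. For (2) we write the roots of $E_8$ in the
classical $A_8$ coordinates, used for the $3C$ node in \cite{gl}, and
obtain one formula in $i$ and $n_i$.

We fix some terminology. Write $Y(v,z)=\sum_k v_kz^{-k-1}$, and let
$\vac$ be the vacuum. For $u,v$ of weight $2$, define $\la u,v\ra$ by
$u_3v=\la u,v\ra\vac$. A vector $u$ of weight $2$ with $u_1u=2u$ is
\emph{conformal}: the operators $u_{k+1}$ satisfy the Virasoro
relations with central charge $2\la u,u\ra$ (see \cite{m}). It is an
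\emph{Ising vector} if the subalgebra $\Vir(u)$ which it generates is
the simple Virasoro VOA $L(1/2,0)$.

Section 2 contains the identity just mentioned. Assertions (1) and (2)
are proved in Section 3, and assertion (3) in Section 4.

\section{An Ising vector in the lattice VOA $V_{\sqrt2E_8}$}

For a positive definite even lattice $N$, let
$V_N=M(1)\otimes\C\{N\}$ be the lattice VOA of \cite{flm}. Put
$E=\sqrt2E_8$. Since $E$ is doubly even, we may take $\C\{E\}$ to be
the ordinary group algebra. Thus the Weyl group of $E_8$ acts on
$V_E$.

Let $\Delta$ be the set of the $240$ roots of $E_8$, and let
$\Delta^+$ contain one root from each pair $\pm\al$. The choice will
not matter. Denote by $r_\al$ the reflection in $\al\in\Delta$, and
set
\[
q_\al=\al(-1)^2\vac,\qquad
x_\al=e^{\sqrt2\al}+e^{-\sqrt2\al},\qquad
w_\al=q_\al-2x_\al .
\]
The Virasoro element of $V_E$ is
$\om=\frac1{60}\sum_{\al\in\Delta^+}q_\al$. We use the following
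standard products, which are read off from the vertex operators
\cite[Section 8.9]{flm}. For $\al,\ga\in\Delta$ we have
$(w_\al)_1\om=2w_\al$ and
\begin{equation}\label{products}
(q_\al)_1x_\ga=2\la\al,\ga\ra^2x_\ga,\qquad
(x_\al)_1x_\ga=
\begin{cases}
2q_\al&\text{if }\ga=\pm\al,\\
x_{r_\al\ga}&\text{if }\la\al,\ga\ra=\pm1,\\
0&\text{if }\la\al,\ga\ra=0.
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{form}
\la\om,\om\ra=4,\qquad
\la\om,e^{\sqrt2\al}\ra=\la e^{\sqrt2\al},\om\ra=0,\qquad
\la e^{\sqrt2\al},e^{\sqrt2\ga}\ra=\delta_{\al,-\ga}.
\end{equation}
Define
\begin{equation}\label{e}
\he=\frac1{16}\om+\frac1{32}\sum_{\ga\in\Delta^+}x_\ga
=\om-\frac1{64}\sum_{\al\in\Delta^+}w_\al .
\end{equation}

\begin{lemma}\label{kill}
For every $\al\in\Delta$ we have $(w_\al)_1\he=0$.
\end{lemma}

\begin{proof}
By \eqref{products}, $(w_\al)_1x_\al=-4w_\al$, which cancels
$(w_\al)_1(2\om)=4w_\al$. For $\ga\ne\pm\al$ the same formulas give
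$(w_\al)_1x_\ga=2(x_\ga-x_{r_\al\ga})$. These terms add up to zero,
because $r_\al$ permutes the pairs $\pm\ga$ other than $\pm\al$.
\end{proof}

\begin{proposition}[\cite{dlmn}]\label{ising}
The vector $\he$ is an Ising vector.
\end{proposition}

\begin{proof}
Lemma \ref{kill} and the second expression in \eqref{e} give
$\he_1\he=\om_1\he=2\he$. By \eqref{form},
$\la\he,\he\ra=4/2^8+240/2^{10}=1/4$, so the central charge is $1/2$.
The space $V_E$ carries a positive definite Hermitian form for which
the adjoint of $u_k$ is $u_{2-k}$ when $u=\om$ or $u=x_\ga$
\cite[Theorem 4.12]{dl}. Thus $\Vir(\he)$ is a unitary highest weight
module for the Virasoro algebra, and so it is irreducible.
\end{proof}

\section{Nodes of the extended $E_8$ diagram and inner products}

Fix a node $i\in\{0,\dots,8\}$ of \eqref{diagram}, and put $n=n_i$ and
$\xi=e^{2\pi\sqrt{-1}/n}$. Let $L$ be the sublattice of $E_8$
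generated by the $\al_j$ with $j\ne i$. The roots $\al_0,\dots,\al_8$
generate $E_8$ subject only to $\sum_jn_j\al_j=0$. Hence there is a
unique character $\chi:E_8\to\C^\times$ with
\begin{equation}\label{chi}
\chi(\al_i)=\xi,\qquad \chi(\al_j)=1\quad(j\ne i).
\end{equation}
It has order $n$ and kernel $L$.

\subsection{The coset subalgebra and its two Ising vectors}

Let $\Phi_1,\dots,\Phi_l$ be the irreducible components of the root
system $\Phi$ of $L$, and let $h_1,\dots,h_l$ be their Coxeter
numbers. The vectors
\[
s^k=\frac1{2(h_k+2)}\sum_{\al\in\Phi_k\cap\Delta^+}w_\al
\qquad(1\le k\le l)
\]
are the conformal vectors of \cite{dlmn}, and the coset subalgebra of
\cite{lyy} is
\[
U=\{v\in V_E\mid (s^k)_1v=0\text{ for }1\le k\le l\}.
\]
Let $\sigma$ be the automorphism of $V_E$ which multiplies
$M(1)\otimes e^{\sqrt2x}$ by $\chi(x)$ for each $x\in E_8$, and put
\begin{equation}\label{f}
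\hf=\sigma\he=\frac1{16}\om
+\frac1{32}\sum_{\ga\in\Delta}\chi(\ga)e^{\sqrt2\ga}.
\end{equation}

\begin{proposition}\label{inU}
The vectors $\he$ and $\hf$ are Ising vectors in $U$, and they are
fixed by the Weyl group $W(\Phi)$. The automorphism $\sigma$ preserves
$U$ and has order $n$ on it.
\end{proposition}

\begin{proof}
By Lemma \ref{kill} and Proposition \ref{ising}, $\he$ is an Ising
vector in $U$. Since $\chi$ is trivial on $\Phi$, the automorphism
$\sigma$ fixes each $s^k$. So it preserves $U$, and $\hf$ is an Ising
vector in $U$ too. For $\al\in\Phi$ we have $\chi\circ r_\al=\chi$,
whence $r_\al$ fixes \eqref{e} and \eqref{f}. Finally $\sigma^n=1$,
and the coefficient of $e^{\sqrt2\al_i}$ shows that $\sigma^k\he=\he$
only if $\xi^k=1$.
\end{proof}

\subsection{A formula for the inner product}

Put
\[
m=i+1,\qquad p=\frac{m-n}{3},\qquad
d_t=|1-\xi^t|^2=2-\xi^t-\xi^{-t}.
\]
Thus $p=0$ for $i\le5$, and $p=1,2,2$ for $i=6,7,8$.

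\begin{theorem}\label{inner}
For every node,
\begin{equation}\label{formula}
2^{10}\la\he,\hf\ra
=256-m(9-m)\,d_1-\sum_{t=0}^3\binom mt\binom{9-m}{3-t}d_{t-p}.
\end{equation}
For $i=0,\dots,8$, the values of $\la\he,\hf\ra$ are therefore
\[
\frac14,\quad\frac1{32},\quad\frac{13}{2^{10}},\quad\frac1{2^7},\quad
\frac3{2^9},\quad\frac5{2^{10}},\quad\frac1{2^8},\quad0,\quad
\frac1{2^8},
\]
as in \eqref{mckay}.
\end{theorem}

\begin{proof}
By \eqref{form}, \eqref{e} and \eqref{f},
\begin{equation}\label{sum}
2^{10}\la\he,\hf\ra=16+\sum_{\ga\in\Delta}\chi(\ga)
=256-\sum_{\ga\in\Delta^+}|1-\chi(\ga)|^2 .
\end{equation}

Let $\ep_1,\dots,\ep_9$ be the projections of the standard basis of
$\R^9$ to the hyperplane of coordinate sum zero. Then
$\la\ep_a,\ep_b\ra=\delta_{ab}-1/9$, and the only relation among these
vectors is $\sum_a\ep_a=0$. We realize the diagram \eqref{diagram} by
\[
\al_j=\ep_{j+1}-\ep_{j+2}\quad(0\le j\le7),\qquad
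\al_8=\ep_7+\ep_8+\ep_9 .
\]
The $36+84=120$ vectors $\ep_a-\ep_b$ $(a<b)$ and $\ep_a+\ep_b+\ep_c$
$(a<b<c)$ are roots and are distinct up to sign. We take them as
$\Delta^+$.

Choose $\zeta$ with $\zeta^3=\xi^{-p}$. Send $\ep_a$ to $\zeta\xi$ for
$a\le m$ and to $\zeta$ for $a>m$. The product of the nine values is
$\xi^{m-3p}=\xi^n=1$, so this defines a character of $\sum_a\Z\ep_a$.
For $j\le7$, its value on $\al_j$ is $\xi$ if $j=i$ and $1$ otherwise.
Its value on $\al_8$ is $\xi^{\max(i-5,0)-p}$, which is $\xi$ if $i=8$
and $1$ otherwise. By \eqref{chi}, its restriction to $E_8$ is $\chi$.

Consequently $\chi(\ep_a-\ep_b)=\xi$ for the $m(9-m)$ pairs with
$a\le m<b$, and $\chi(\ep_a-\ep_b)=1$ for the other pairs $a<b$. Also
$\chi(\ep_a+\ep_b+\ep_c)=\xi^{t-p}$ for the
$\binom mt\binom{9-m}{3-t}$ triples having exactly $t$ indices at most
$m$. Substitution in \eqref{sum} gives \eqref{formula}.

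It remains to evaluate the quantity subtracted from $256$ in
\eqref{formula}. We use $d_0=0$, and $d_3=d_2=5-d_1$ when $n=5$.
\[
\begin{array}{c|c|l|c|c}
i&n&\text{quantity subtracted}&(d_1,d_2,d_3)&2^{10}\la\he,\hf\ra\\
\hline
0&1&36d_1=0&(0,0,0)&256\\
1&2&56d_1+7d_2=224&(4,0,4)&32\\
2&3&63d_1+18d_2+d_3=243&(3,3,0)&13\\
3&4&60d_1+30d_2+4d_3=248&(2,4,2)&8\\
4&5&50d_1+40d_2+10d_3=250&(d_1,5-d_1,5-d_1)&6\\
5&6&36d_1+45d_2+20d_3=251&(1,3,4)&5\\
6&4&56d_1+35d_2=252&(2,4,2)&4\\
7&2&64d_1=256&(4,0,4)&0\\
8&3&84d_1=252&(3,3,0)&4
\end{array}
\]
The last column agrees with \eqref{mckay}.
\end{proof}

\section{The product of the two $\tau$-involutions}

Let $u$ be an Ising vector of a VOA $V$. Then
$V=W_0\oplus W_{1/2}\oplus W_{1/16}$, where $W_h$ is a direct sum of
copies of the $\Vir(u)$-module $L(1/2,h)$. Miyamoto's theorem \cite{m}
states that the map $\tau_u$ equal to $1$ on $W_0\oplus W_{1/2}$ and
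to $-1$ on $W_{1/16}$ is an automorphism of $V$. By definition,
$\tau_{gu}=g\tau_ug^{-1}$ for every automorphism $g$ of $V$.

Let $N$ be any positive definite even lattice containing $E$, so that
$V_E\subset V_N$. Choose any $\ba\in\R E_8$ with
$\chi(x)=\exp(-2\pi\sqrt{-1}\la\ba,x\ra)$ for all $x\in E_8$, and put
$\bbe=\sqrt2\ba$. The operator $\bbe(0)$ acts on
$M(1)\otimes e^\lambda$ as the scalar $\la\bbe,\lambda\ra$. Hence
\[
\sigma=\exp\bigl(-\pi\sqrt{-1}\,\bbe(0)\bigr)
\]
is an automorphism of $V_N$ extending the one defined in Section 3.
The automorphism $\tilde\sigma$ of \cite{lyy} is the case in which
$N=\Lambda$ and $E$ is the first summand of a sublattice
$E\oplus E\oplus E$ of $\Lambda$.

\begin{lemma}\label{minus}
For every $h\in\C\otimes_\Z E$, the involution $\tau_{\he}$ sends
$h(-1)\vac$ to $-h(-1)\vac$.
\end{lemma}

\begin{proof}
Put $v=h(-1)\vac$. For $\ga\in\Delta$, the vector
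$(e^{\sqrt2\ga})_1v$ has weight $1$ and lies in
$M(1)\otimes e^{\sqrt2\ga}$, whose lowest weight is $2$. So it is
zero, and $\he_1v=\frac1{16}\om_1v=\frac1{16}v$. The eigenvalues of
$\he_1$ on $W_0\oplus W_{1/2}$ lie in $\frac12\Z$. Therefore
$v\in W_{1/16}$.
\end{proof}

\begin{theorem}\label{product}
On $V_N$ we have
$\tau_{\he}\tau_{\hf}=\sigma^{-2}=\exp(2\pi\sqrt{-1}\,\bbe(0))$.
\end{theorem}

\begin{proof}
The operator $\bbe(0)$ is the zero mode of $\bbe(-1)\vac$, and
$\tau_{\he}$ is an automorphism. So Lemma \ref{minus} gives
$\tau_{\he}\bbe(0)\tau_{\he}^{-1}=-\bbe(0)$, and hence
$\tau_{\he}\sigma\tau_{\he}=\sigma^{-1}$. Since
$\tau_{\hf}=\sigma\tau_{\he}\sigma^{-1}$, we obtain
$\tau_{\he}\tau_{\hf}=(\tau_{\he}\sigma\tau_{\he})\sigma^{-1}
=\sigma^{-2}$.
\end{proof}

To find the order we need three classical facts \cite[Chapter 4]{cs}.
The lattices $E_8$ and $\Lambda$ are unimodular, every nonzero vector
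of $\Lambda$ has square norm at least $4$, and every point of $\R E_8$
is within distance $1$ of $E_8$.

\begin{theorem}\label{order}
The order of $\tau_{\he}\tau_{\hf}$ on $V_{\sqrt2E_8}$ is $n$ if $n$
is odd and $n/2$ if $n$ is even. For every embedding of $\sqrt2E_8$ in
the Leech lattice $\Lambda$, its order on $V_\Lambda$ is $n$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{product}, since $\sigma$
has order $n$ on $V_E$.

For the second, note that $\Lambda\cap\R E=E$. Indeed, a vector of
$\Lambda\cap\R E$ differs from some vector of $E$ by an element of
$\Lambda$ of square norm at most $2$, and this element must be zero.
By Theorem \ref{product}, $(\tau_{\he}\tau_{\hf})^k=1$ on $V_\Lambda$
if and only if $\la k\bbe,\Lambda\ra\subset\Z$. As $\Lambda$ and $E_8$
are unimodular,
\[
\la k\bbe,\Lambda\ra\subset\Z
\iff k\bbe\in\Lambda
\iff k\ba\in E_8
\iff\chi^k=1.
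\]
The character $\chi$ has order $n$, and the proof is complete.
\end{proof}

\begin{remark}
The equality $\tau_{\he}=\theta$ on $V_E$ was not used, but it also
follows from Lemma \ref{minus}. Here $\theta$ is the automorphism with
$h(-1)\vac\mapsto-h(-1)\vac$ and $e^\lambda\mapsto e^{-\lambda}$. The
product $\theta\tau_{\he}$ fixes every $h(-1)\vac$, so it commutes
with every $h(k)$ and multiplies each $e^\lambda$ by a scalar. It
fixes $\he$, so the scalar is $1$ for $\lambda\in\sqrt2\Delta$. These
vectors $e^\lambda$ generate $V_E$, whence $\theta\tau_{\he}=1$.
\end{remark}

\end{document}
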